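\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Fuk}{\operatorname{Fuk}}

\title[The pillowcase in degree zero]{The Fukaya category of the pillowcase in degree zero, and Khovanov cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

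\begin{document}

\begin{abstract}
Hedden, Herald, Hogancamp and Kirk proved that Bar-Natan's functor for $2$-tangles factors through twisted complexes over two figure 8 curves in the pillowcase. This yields a tangle invariant from which reduced Khovanov cohomology can be recovered. We give a short proof in which no higher product is computed. The figure 8 curves are transverse to a nowhere vanishing vector field, and for the resulting grading Bar-Natan's category is the degree zero part of their Floer cohomology. The only polygons to be found are two embedded triangles and their mirror images.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of Hedden, Herald, Hogancamp and Kirk \cite{HHHK}. The setting is the smooth part $P^*$ of the pillowcase, a four-punctured sphere. Traceless character varieties assign to each of the two crossingless $2$-tangles $T_0,T_1$ an arc $W_\ell$ and a figure 8 curve $L_\ell$ in $P^*$. Let $\cL\subset\Fuk(P^*)$ be the full subcategory with objects $L_0,L_1$, and let $\cG_k=\hom(W_k,-)$.

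On the combinatorial side, let $\cD$ be Bar-Natan's reduced dotted cobordism category, and let $(D_T,d_T)\in\Tw\cD$ be the cube of resolutions of an oriented $2$-tangle diagram $T$. The two planar closures of $T$ are denoted $[T,0]$ and $[T,1]$. Bar-Natan's functor $Z_k:\Tw\cD\to Ch$ takes $(D_T,d_T)$ to the reduced Khovanov complex of $[T,k]$. Coefficients lie in the field $\FF$ with two elements.

\begin{theorem}[\cite{HHHK}]\label{main}
There is a faithful, unital, bigraded $A_\infty$-functor $\cF:\cD\to\Sigma\cL$, with $\cF^n=0$ for $n\geq2$, such that for $k=0,1$ the composite
\[
\Tw\cD\xrightarrow{\ \Tw\cF\ }\Tw\cL\xrightarrow{\ \cG_k\ }Ch
\]
is naturally isomorphic to $Z_k$. The twisted complex of compact graded Lagrangians
\[
(L_T,\delta_T)=\Tw\cF(D_T,d_T)\in\Tw\Fuk(P^*)
\]
depends, up to homotopy equivalence, only on the isotopy class of $T$ rel boundary, and it is functorial for tangle cobordisms.
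\end{theorem}

\begin{corollary}[\cite{HHHK}]\label{pairing}
If the orientation of $T$ extends to $[T,k]$, then $\hom(W_k,(L_T,\delta_T))$ is isomorphic, as a bigraded complex, to the reduced Khovanov complex of $[T,k]$. In particular,
\[
H^*\big(\hom(W_k,(L_T,\delta_T))\big)\cong\Kh^{\rm red}([T,k]).
\]
\end{corollary}

The difficulty in Theorem \ref{main} is to control the higher products, which count immersed polygons with arbitrarily many sides. In \cite{HHHK} all of them are determined. There are twenty-four non-zero triple products in $\cL$, and further ones in the modules $\cG_k$. An analysis of immersed disks, outlined in Appendix A of that paper, excludes longer products. One then reads from the tables that no higher product involves only the image of $\cF$, and compares $\cG_k\circ\cF$ with $Z_k$ on elementary cobordisms.

We replace this calculation by a choice of grading. There is an explicit nowhere vanishing vector field on $P^*$ which is transverse to $L_0,L_1$ and tangent to $W_0,W_1$. It leads to the following statement, in which $\cD_0\subset\cD$ is the full subcategory on $T_0,T_1$.

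\begin{theorem}\label{degreezero}
For the grading defined by this vector field, the morphism spaces of $\cL$ lie in degrees $0$ and $1$, and the modules $\cG_k$ lie in degree $0$. There is an isomorphism $\cD_0\cong H^0\cL$ which identifies $Z_k$ with $\cG_k$ for $k=0,1$.
\end{theorem}

Since $\mu^n$ has degree $2-n$, every higher product of degree zero elements has negative degree, and so vanishes. This also supplies the conceptual explanation, asked for in the introduction of \cite{HHHK}, of why the pairing with $W_0$ has no higher differentials: Khovanov's homological grading is itself a Maslov grading.

We take two things from the literature, both of which are also taken as given in \cite{HHHK}. One is the general formalism of Fukaya categories and twisted complexes, which is needed to state the theorem. The other is Bar-Natan's invariance theorem for $(D_T,d_T)$. No result of \cite{HHHK} is used. The table of triple products is a separate result of that paper, which we neither need nor reprove.

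It is useful to compare the argument with the work of Kotelskiy, Watson and Zibrowius. In \cite{KWZ1} they identify Bar-Natan's universal algebra with the wrapped Floer algebra of two arcs, and classify complexes over it by immersed curves. The figure 8 curves then appear as mapping cones of a central element. In \cite{KWZ2} they start from the table of \cite{HHHK} and show that the resulting invariant agrees with $L_T$. Their theory gives much more than Theorem \ref{main}, but the proof below needs no wrapping, classification theorem, or comparison of $A_\infty$-models. We do borrow from \cite{KWZ2} the description of $\cD_0$ by a quiver, and the use of Bar-Natan's delooping \cite{BN2} to pass from $\cD_0$ to $\cD$.

Choosing a line field so that morphisms have degree zero is a familiar device for systems of arcs; see for instance Lekili and Polishchuk \cite{LP}. Bigraded versions of these complexes also occur in \cite{KWZ1} and in Boozer's extension of the construction to the torus \cite{Boozer}. What is added here is that transversality produces the homological grading before any product is known, and that the grading then makes the enumeration of polygons unnecessary.

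\medskip
\noindent{\bf Organization:} Section \ref{algebra} fixes conventions and proves two algebraic lemmas. Section \ref{curves} describes the curves, Section \ref{triangles} finds the triangles, and Section \ref{gradings} constructs the gradings. Section \ref{tangles} recalls Bar-Natan's category. The results above are proved in Section \ref{results}, and Section \ref{example} checks the gradings on the trefoil.

\section{$A_\infty$-categories, twisted complexes and degree zero parts}\label{algebra}

Our reference is Seidel's book \cite[Chapter I]{Seidel}. Vector spaces are bigraded by a {\em degree} $h$ and a {\em quantum grading} $q$, and $\mu^n$ has bidegree $(2-n,0)$. The notation $H^0$ refers to $h$. An ordinary $q$-graded linear category is regarded as an $A_\infty$-category in degree $0$ whose only operation is $\mu^2$. A module is an $A_\infty$-functor to the dg-category $Ch$ of chain complexes. Categories, functors and modules are unital in the cohomological sense. A functor $\cF$ is {\em strict} if $\cF^n=0$ for $n\geq2$.

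The additive enlargement $\Sigma\cA$ has objects $\bigoplus V_i\otimes X_i$, where the sum is finite and the $V_i$ are finite dimensional bigraded vector spaces. Its operations compose the linear maps between the $V_i$ and apply $\mu^n$ to the remaining factors. An object of $\Tw\cA$ is an object $X$ of $\Sigma\cA$ with a strictly triangular endomorphism $\delta$ of bidegree $(1,0)$ such that $\sum_n\mu^n(\delta,\dots,\delta)=0$. The operations of $\Tw\cA$ are obtained by inserting copies of $\delta$ in all possible ways. A module $\cM$ extends to $\Tw\cA$ by the same rule, and we keep the same name for the extension. In particular, the differential on $\cM(X,\delta)$ is
\begin{equation}\label{twistdiff}
m\mapsto\mu^1(m)+\mu^2(\delta,m)+\mu^3(\delta,\delta,m)+\cdots.
\end{equation}

Twisted complexes are {\em homotopy equivalent} if they are isomorphic in the cohomology category of $\Tw\cA$ by a morphism of bidegree $(0,0)$. A strict unital functor $\cF:\cA\to\Sigma\cA'$ induces a strict unital functor $\Tw\cF:(X,\delta)\mapsto(\cF X,\cF^1\delta)$, which therefore preserves homotopy equivalences \cite[Section (3m)]{Seidel}.

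\begin{lemma}\label{vanish}
Suppose that $\cA$ has no non-zero morphisms of negative degree. Then $H^0\cA$ consists of the degree zero cocycles, and its inclusion in $\cA$ is a strict unital $A_\infty$-functor. If $\cM$ is a module concentrated in degree zero, then its restriction to $H^0\cA$ has $\mu^n=0$ for $n\neq2$, and is an ordinary functor to $q$-graded vector spaces.
\end{lemma}

\begin{proof}
There are no non-zero coboundaries in degree zero, so each class in $H^0\cA$ has a unique representative, and composition is given on representatives by $\mu^2$. On these representatives $\mu^1$ vanishes by definition. For $n\geq3$, the operation $\mu^n$ vanishes on them because its value has degree $2-n<0$. Hence the inclusion commutes with every $\mu^n$. In the same way, the value of $\mu^n_\cM$ on inputs of degree zero has degree $2-n$, and so is zero unless $n=2$.
\end{proof}

The second lemma will be applied twice, once to curves and once to cobordisms. Let $\cB$ be the path category of the quiver $0\rightleftarrows1$, with both arrows in quantum grading $-1$, modulo the paths of length three.

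\begin{lemma}\label{recognize}
Let $\cC$ be a $q$-graded linear category with two objects $X_0,X_1$, whose morphism spaces have total dimension at most $6$. Suppose we are given
\begin{enumerate}
\item morphisms $X_0\to X_1$ and $X_1\to X_0$ with $q=-1$, both denoted $s$;
\item for $k=0,1$, a graded functor $N_k$ from $\cC$ to vector spaces, of total dimension $3$, and an element $z_k\in N_k(X_k)$ with $q(z_k)=0$ and $s^2z_k\neq0$.
\end{enumerate}
Then sending the arrows to $s$ defines a graded isomorphism $\cB\cong\cC$, and $b\mapsto bz_k$ is a graded natural isomorphism $\hom_\cB(k,-)\cong N_k$.
\end{lemma}

\begin{proof}
The elements $z_k,sz_k,s^2z_k$ are non-zero and have gradings $0,-1,-2$, so they form a basis of $N_k$. Hence the morphisms $1,s,s^2$ with source $X_k$ are linearly independent. The six morphisms so obtained form a basis of $\cC$. None has grading $-3$, so $s^3=0$. Both maps are therefore well defined and carry bases to bases.
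\end{proof}

\section{The pillowcase and its figure 8 curves}\label{curves}

Let $\Gamma$ be the group acting on $\RR^2$ generated by $-1$ and the translations by $(2\pi\ZZ)^2$. The pillowcase is the sphere $P=\RR^2/\Gamma$. The action is free away from the lattice $(\pi\ZZ)^2$, and $P^*$ is the quotient of the complement of this lattice.

We use coordinates $(u,v)$ and write $r(u,v)=(v,u)$. For small $\ep>0$ set
\[
\Lambda_0^\pm(t)=(t\mp\ep\cos t,\ \pm2\ep\cos t),\qquad \omega_0=(0,\pi)\times\{0\},
\]
and put $\Lambda_1^\pm=r\Lambda_0^\pm$ and $\omega_1=r\omega_0$. The map $-1$ exchanges $\Lambda_i^+$ and $\Lambda_i^-$. The immersed circle $L_i$ is their common image in $P^*$, and the arc $W_i$ is the image of $\omega_i$. These are exactly the curves of \cite[Section 3]{HHHK}. The coordinates $(\gamma,\theta)$ used there are related to ours by the orientation preserving substitution $u=\gamma-\pi$, $v=\theta-\gamma$.

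The lifts of $L_0$ to $\RR^2$ are the curves $\Lambda_0^\pm+(0,2\pi n)$, $n\in\ZZ$. The curve $\Lambda_0^\pm$ is the graph of a function of $u$ which is $O(\ep)$ in the $C^1$ norm and has the sign of $\pm\cos u$. The lifts of $L_1$ are the reflections of these. Three facts follow.
\begin{enumerate}
\item[(a)] The curves $\Lambda_0^+$ and $\Lambda_0^-$ cross only at the points $(\frac\pi2+\pi n,0)$. So $L_0$ has one double point, as does $L_1$.
\item[(b)] Each lift of $L_0$ meets each lift of $L_1$ exactly once, transversally. So $L_0\cap L_1$ consists of two points, the images of $\Lambda_0^\pm\cap\Lambda_1^+$.
\item[(c)] The segment $\omega_k$ meets each of $\Lambda_k^+$, $\Lambda_k^-$ and $\Lambda_{1-k}^+$ exactly once, transversally. It meets no other lift of $L_0$ or $L_1$.
\end{enumerate}

\section{Two triangles in the Fukaya category of the pillowcase}\label{triangles}

We use the same polygon model as \cite{HHHK}; see \cite{Abouzaid,Auroux,Seidel} for the foundations. The space $\hom(C,D)$ has as a basis the intersection points of $D$ with a small Hamiltonian pushoff of $C$. For generators $x_j\in\hom(C_{j-1},C_j)$, the coefficient of $x_0\in\hom(C_0,C_n)$ in $\mu^n(x_n,\dots,x_1)$ counts orientation preserving immersed polygons in $P^*$ with convex corners $x_0,\dots,x_n$. The sides lie, in counterclockwise order, on successive pushoffs of $C_0,\dots,C_n$. Taking every $C_j$ in $\{L_0,L_1\}$ gives the unital $A_\infty$-category $\cL$. Taking $C_0=W_k$ instead gives the unital module $\cG_k$.

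Any Hamiltonian will do whose restriction to each $L_i$ is a Morse function with two critical points. The one in \cite{HHHK} is $\cos u\cos v$, whose restriction is $C^2$-close to $\cos t$. Then $\hom(L_i,L_i)$ has four generators, one at each critical point and two near the double point. By (b), $\hom(L_i,L_{1-i})$ has two generators. We single out
\[
s_{10}=\Lambda_0^+\cap\Lambda_1^+\in\hom(L_0,L_1),\qquad
s_{01}=\Lambda_0^-\cap\Lambda_1^+\in\hom(L_1,L_0).
\]
Applying $-1$ shows that $s_{01}$ is also represented by $\Lambda_0^+\cap\Lambda_1^-$. By (c), the module $\cG_k$ has three generators, $\alpha_k,\beta_k\in\hom(W_k,L_k)$ and $\gamma_k\in\hom(W_k,L_{1-k})$:
\begin{align*}
\alpha_0&=\omega_0\cap\Lambda_0^+,&\beta_0&=\omega_0\cap\Lambda_0^-,&\gamma_0&=\omega_0\cap\Lambda_1^+,\\
\alpha_1&=\omega_1\cap\Lambda_1^-,&\beta_1&=\omega_1\cap\Lambda_1^+,&\gamma_1&=\omega_1\cap\Lambda_0^+.
\end{align*}
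Before the pushoff, $\alpha_k$ and $\beta_k$ both sit at the double point of $L_k$, on different branches.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2.1]
\draw[thick] (0,0)--(3.14,0);
\draw[red,domain=-1.8:3.5,samples=70,smooth,variable=\t]
 plot ({\t-0.2*cos(\t r)},{0.4*cos(\t r)});
\draw[red,dashed,domain=-1.8:3.8,samples=70,smooth,variable=\t]
 plot ({\t+0.2*cos(\t r)},{-0.4*cos(\t r)});
\draw[blue,domain=-0.55:0.85,samples=30,smooth,variable=\t]
 plot ({0.4*cos(\t r)},{\t-0.2*cos(\t r)});
\draw[fill=white] (0,0) circle (0.03);
\draw[fill=white] (3.14,0) circle (0.03);
\node at (-0.9,0.46) {$\Lambda_0^+$};
\node at (-0.9,-0.38) {$\Lambda_0^-$};
\node at (0.43,0.75) {$\Lambda_1^+$};
\node at (2.75,0.1) {$\omega_0$};
\node at (0.66,0.13) {$\Delta^+$};
\node at (0.72,-0.17) {$\Delta^-$};
\node at (0.52,0.42) {$s_{10}$};
\node at (0.55,-0.49) {$s_{01}$};
\node at (0.27,-0.1) {$\gamma_0$};
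\node at (1.57,0.2) {$\alpha_0,\beta_0$};
\end{tikzpicture}
\caption{\label{fig} The two triangles. The hollow points are $(0,0)$ and $(\pi,0)$.}
\end{center}
\end{figure}

\begin{proposition}\label{products}
We have
\[
\mu^2(s_{10},\alpha_0)=\gamma_0,\quad\mu^2(s_{01},\gamma_0)=\beta_0,\quad
\mu^2(s_{01},\alpha_1)=\gamma_1,\quad\mu^2(s_{10},\gamma_1)=\beta_1.
\]
\end{proposition}

\begin{proof}
Let $\Delta^\pm$ be the region between the $u$-axis and $\Lambda_0^\pm$ which lies to the right of $\Lambda_1^+$ and satisfies $u\leq\frac\pi2$; see Figure \ref{fig}. It is an embedded triangle. Its corners are convex, since it lies on one side of each of the three curves. It misses the lattice, since $0<u\leq\frac\pi2$ on it.

Conversely, consider an immersed triangle in $P^*$ with one side on each of $W_0,L_0,L_1$. It has a unique lift to $\RR^2$ with a side on $\omega_0$. By (c), the other sides lie on $\Lambda_1^+$ and on one of $\Lambda_0^\pm$. These three curves are embedded, and any two meet exactly once. Hence the boundary of the triangle maps homeomorphically to $\partial\Delta^\pm$. An orientation preserving immersion of a disk covers each point off its boundary curve as many times as that curve winds around the point. So the lifted triangle is $\Delta^\pm$. This argument is unaffected by small pushoffs of the three curves.

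In counterclockwise order, the sides of $\Delta^+$ lie on $\omega_0,\Lambda_0^+,\Lambda_1^+$, and those of $\Delta^-$ lie on $\omega_0,\Lambda_1^+,\Lambda_0^-$. This gives the first two formulas. By symmetry the triangles for $W_1$ are $r\Delta^-$ and $r\Delta^+$. As $r$ reverses orientation, their sides lie in counterclockwise order on $\omega_1,\Lambda_1^-,\Lambda_0^+$ and on $\omega_1,\Lambda_0^+,\Lambda_1^+$, respectively. This gives the last two.
\end{proof}

\section{Gradings}\label{gradings}

We recall how a line field $\lambda$ on $P^*$ grades Floer complexes \cite{Seidel2}. A grading of a curve $C$ is a continuous real function $\phi_C$ on its domain such that the counterclockwise angle from $\lambda$ to the tangent line is $\pi\phi_C$ modulo $\pi$. Pushoffs are graded by continuity. A generator $x\in\hom(C,D)$ has Maslov degree
\begin{equation}\label{maslov}
|x|=\lceil\phi_D(x)-\phi_C(x)\rceil.
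\end{equation}
With this convention $\mu^n$ has degree $2-n$. Indeed, when the boundary of a polygon turns left through an angle $\pi\theta$ at a corner, the function $\phi$ jumps by $\theta+|x_j|-1$ at an input and by $\theta-|x_0|$ at the output. The total turning is $2\pi$ and the total change of $\phi$ is zero, so $|x_0|=|x_1|+\dots+|x_n|+2-n$.

\subsection{The homological grading}
The vector field
\begin{equation}\label{field}
V=\sin u\,(1+2\cos v-\cos u)\,\partial_u+\sin v\,(1+2\cos u-\cos v)\,\partial_v
\end{equation}
is invariant under $\Gamma$ and under $r$. In particular it descends to $P^*$.

\begin{lemma}\label{transverse}
The field $V$ has no zero in $P^*$. It is tangent to $W_0$ and $W_1$, and for small $\ep$ it is transverse to $L_0$ and $L_1$.
\end{lemma}

\begin{proof}
If $\sin u$ and $\sin v$ are both non-zero, then $V\neq0$, because the two factors in parentheses have sum $2+\cos u+\cos v>0$. If $\sin v=0\neq\sin u$, then the first of these factors is $3-\cos u$ or $-1-\cos u$, so $V$ is a non-zero multiple of $\partial_u$. The case $\sin u=0\neq\sin v$ is symmetric. This proves the first two claims.

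Along $\Lambda_0^+$ the tangent vector is $\tau=(1+\ep\sin t,-2\ep\sin t)$, and
\[
V=\big((3-\cos t)\sin t+O(\ep),\ 4\ep\cos^2t+O(\ep^2)\big),
\]
uniformly in $t$. Therefore
\[
\det(\tau,V)=4\ep\cos^2t+2\ep(3-\cos t)\sin^2t+O(\ep^2)\geq4\ep+O(\ep^2)>0.
\]
The claim for $L_1$ follows by applying $r$.
\end{proof}

Take $\lambda$ to be spanned by $V$. By Lemma \ref{transverse} we may grade the curves so that
\[
0<\phi_{L_i}<1,\qquad\phi_{W_k}=1.
\]
Let $h$ be the resulting Maslov degree.

\begin{proposition}\label{hgrading}
The modules $\cG_k$ lie in degree $0$. The morphism spaces of $\cL$ lie in degrees $0$ and $1$, and their degree zero parts have total dimension $6$.
\end{proposition}

\begin{proof}
The difference in (\ref{maslov}) lies in $(-1,0)$ for a generator of $\hom(W_k,L_j)$, and in $(-1,1)$ for a generator of $\hom(L_i,L_j)$. This gives the stated degrees.

Orient each $L_i$ so that the angle from $V$ to its tangent vector is $\pi\phi_{L_i}$. A generator of $\hom(L_i,L_j)$ then has degree $1$ if it is a positive intersection point, and degree $0$ if it is a negative one. Closed curves in a sphere have intersection number zero, so exactly half of the $4+4+2+2$ generators have degree $0$.
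\end{proof}

\subsection{The quantum grading}
Small counterclockwise loops around the three punctures $[0,0]$, $[\pi,0]$, $[0,\pi]$ form a basis of $H_1(P^*;\ZZ)$. Choose a smooth map $\psi:P^*\to\RR/\ZZ$ of degree $2$ on each of them. The two lobes of $L_i$ go around two of these punctures in opposite directions; for instance, $\Lambda_0^+$ passes above $(0,0)$ and below $(\pi,0)$. Hence $\psi$ has a real lift $\psi_C$ along each of our four curves $C$. For a generator $x\in\hom(C,D)$ put
\[
q(x)=\psi_C(x)-\psi_D(x)\in\ZZ.
\]
Every $\mu^n$ preserves $q$. To see this, lift $\psi$ to a real function $\Psi$ on a polygon. On the $j$th side, $\psi_{C_j}-\Psi$ is a constant $m_j$. Then $q(x_j)=m_{j-1}-m_j$ for $j\geq1$, and these sum to $m_0-m_n=q(x_0)$.

\begin{proposition}\label{qgrading}
The lifts can be chosen so that $q(s_{10})=q(s_{01})=-1$ and $q(\alpha_0)=q(\alpha_1)=0$. Moreover, $s_{10}$ and $s_{01}$ are cocycles of degree zero.
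\end{proposition}

\begin{proof}
Adding integers to $\psi_{L_1}$, and then to $\psi_{W_0}$ and $\psi_{W_1}$, we arrange that $q(s_{10})=-1$ and $q(\alpha_k)=0$. The arc of $\Lambda_0^+$ from $(\frac\pi2,0)$ to $(-\frac\pi2,0)$ projects to a path in $L_0$ from $\alpha_0$ to $\beta_0$. In $P^*$ this path is a loop going once counterclockwise around $[0,0]$. Thus $q(\beta_0)=-2$. Proposition \ref{products} gives $q(s_{01})+q(s_{10})=q(\beta_0)-q(\alpha_0)$, so $q(s_{01})=-1$.

Since $\cG_0$ lies in degree zero, the same proposition gives $h(s_{10})=h(s_{01})=0$. The other generator of $\hom(L_0,L_1)$ is the point $s_{01}$ with the order of the curves reversed, so it has $q=+1$. As $\mu^1$ has bidegree $(1,0)$, we get $\mu^1(s_{10})=0$. Likewise $\mu^1(s_{01})=0$.
\end{proof}

\noindent{\bf Remark.} Rotating $\lambda$ through the angle $\pm\pi\psi$ gives a line field for which the functions $\phi_C\mp\psi_C$ are gradings, with Maslov degree $h\pm q$. The degrees listed in \cite[Proposition 5.2]{HHHK} are the values of $h+q$. Thus the bigrading $(q+h,h)$ used there is a pair of Maslov gradings, and bigraded statements in our conventions are equivalent to those in theirs.

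\section{Bar-Natan's tangle category}\label{tangles}

Fix four points on the boundary of a disk, and call one of them the {\em earring}. The objects of $\cD$ are the crossingless tangles with these endpoints. Each consists of some circles together with a pair of arcs isotopic to $T_0$ or $T_1$. Morphisms are linear combinations of dotted cobordisms in $D^2\times I$, up to isotopy rel boundary, subject to the relations of \cite[Section 11.2]{BN}:
\begin{itemize}
\item an undotted sphere equals $0$, and a sphere with one dot equals $1$;
\item a component with two dots equals $0$;
\item a neck equals the sum of the two ways of cutting it and dotting one side.
\end{itemize}
In addition, a cobordism is zero if the component containing the earring has a dot. A cobordism $S$ with $d$ dots has $q(S)=\chi(S)-2-2d$. We write $s$ for either saddle between $T_0$ and $T_1$, so that $q(s)=-1$.

Let $A=\FF[x]/(x^2)$ be Khovanov's Frobenius algebra \cite{Kh}, with $q(1)=1$ and $q(x)=-1$. Its TQFT satisfies the three local relations when a dot acts as multiplication by $x$. The closures are numbered so that $[T_k,k]$ has two circles and $[T_{1-k},k]$ has one.

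For an object $Q$ of $\cD$, apply the TQFT to $[Q,k]$, and let $Z_k(Q)$ be the subspace in which the circle through the earring is labelled $x$. This subspace is the image of multiplication by $x$ at the earring. It is therefore preserved by cobordisms and killed by a dot on the earring component. So $Z_k$ is a graded functor from $\cD$ to vector spaces.

\begin{proposition}\label{cobordisms}
The category $\cD_0$, the saddles $s$, and the functors $Z_0,Z_1$ satisfy the hypotheses of Lemma \ref{recognize}.
\end{proposition}

\begin{proof}
A surface in a ball is compressible unless all its components are disks or spheres. Cutting necks and removing spheres thus expresses any cobordism as a sum of unions of dotted disks, and these disks are determined up to isotopy by their boundaries. For a cobordism from $T_i$ to $T_i$ there are two disks, and only the one missing the earring may carry a dot. For a cobordism from $T_i$ to $T_{1-i}$ there is one disk, which carries no dot. The total dimension of $\cD_0$ is therefore at most $2+2+1+1$.

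Write the earring factor last. Then $Z_k(T_k)=\langle1\otimes x,\,x\otimes x\rangle$ and $Z_k(T_{1-k})=\langle x\rangle$. Take $z_k=1\otimes x$, which has $q=0$. The first saddle merges the two circles and the second splits them, so $sz_k=x$ and $s^2z_k=x\otimes x\neq0$.
\end{proof}

Circles are removed by {\em delooping} \cite{BN2}. Suppose that $Q'$ is obtained from $Q$ by deleting an innermost circle. Define $A\otimes Q'\to Q$ to be a cup on the summand $1$ and a dotted cup on the summand $x$. Define $Q\to A\otimes Q'$ to be $1\otimes(\text{dotted cap})+x\otimes(\text{cap})$. These morphisms of $\Sigma\cD$ have bidegree $(0,0)$, and the three local relations say that they are mutually inverse. If $Q$ has $m$ circles and arcs of type $T_\ell$, then repeating this and applying a planar isotopy gives an isomorphism
\begin{equation}\label{deloop}
\eta_Q:Q\longrightarrow A^{\otimes m}\otimes T_\ell.
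\end{equation}

Finally, let $T$ be an oriented $2$-tangle diagram with $n^+$ positive and $n^-$ negative crossings. Its complete resolutions $Q_i$ are indexed by $i\in\{0,1\}^{n^++n^-}$. Write $|i|$ for the number of ones in $i$, and $\FF\langle h,q\rangle$ for a line in bidegree $(h,q)$. Bar-Natan's complex is
\[
D_T=\bigoplus_i\FF\big\langle|i|-n^-,\ |i|+n^+-2n^-\big\rangle\otimes Q_i,
\]
with differential $d_T$ the sum of the saddles along the edges of the cube. When the orientation extends to $[T,k]$, the complex $Z_k(D_T,d_T)$ is by definition the reduced Khovanov complex of $[T,k]$. As in \cite{HHHK}, it is normalized so that the unknot has $q=-1$.

\begin{theorem}[Bar-Natan {\cite[Theorems 1, 3 and 5]{BN}}]\label{BNthm}
The bigraded homotopy type of $(D_T,d_T)\in\Tw\cD$ depends only on the isotopy class of the oriented tangle $T$ rel boundary. Tangle cobordisms induce chain maps, compatibly with composition, whose homotopy classes depend only on the isotopy class of the cobordism.
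\end{theorem}

Bar-Natan proves this for undotted cobordisms modulo relations which hold in $\cD$ \cite[Section 11.2]{BN}. His sign ambiguity disappears over $\FF$.

\section{Main results}\label{results}

\begin{proof}[Proof of Theorem \ref{degreezero}]
The first assertion is Proposition \ref{hgrading}. By that proposition and Lemma \ref{vanish}, the category $H^0\cL$ has total dimension at most $6$, and $\cG_k$ restricts to an ordinary functor on it, of total dimension $3$. By Proposition \ref{qgrading}, $s_{10}$ and $s_{01}$ are morphisms of $H^0\cL$ with $q=-1$, and $q(\alpha_k)=0$. By Proposition \ref{products}, $s^2\alpha_k=\beta_k\neq0$.

Thus Lemma \ref{recognize} applies to $H^0\cL$. By Proposition \ref{cobordisms} it also applies to $\cD_0$. We obtain graded isomorphisms
\[
\cD_0\cong\cB\cong H^0\cL,\qquad Z_k\cong\hom_\cB(k,-)\cong\cG_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
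Conjugation by the isomorphisms (\ref{deloop}) defines a fully faithful functor $E:\cD\to\Sigma\cD_0$. Let $\cF$ be the composite
\[
\cD\xrightarrow{\ E\ }\Sigma\cD_0\cong\Sigma H^0\cL\hookrightarrow\Sigma\cL.
\]
It sends a tangle with $m$ circles and arcs of type $T_\ell$ to $A^{\otimes m}\otimes L_\ell$. It is injective on morphisms and preserves the bigrading, and by Lemma \ref{vanish} it is a strict unital $A_\infty$-functor.

By the same lemma, every operation of $\cG_k$ other than $\mu^2$ vanishes on inputs from $\Sigma H^0\cL$. So on the image of $\Tw\cF$ only the second term of (\ref{twistdiff}) survives, morphisms act by $\mu^2$ alone, and there are no higher components. In other words, $\cG_k\circ\Tw\cF$ is obtained by applying the ordinary functor $\cG_k\circ\cF$ to complexes term by term. For an object $Q$ of $\cD$, we have graded isomorphisms
\[
Z_k(Q)\xrightarrow{\ Z_k(\eta_Q)\ }Z_k(EQ)\cong\cG_k(\cF Q).
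\]
The first is natural in $Q$ by the definition of $E$, and the second by Theorem \ref{degreezero}. Applying them term by term gives $Z_k\cong\cG_k\circ\Tw\cF$.

Finally, $\Tw\cF$ induces a unital functor on cohomology categories. It therefore carries the homotopy equivalences and cobordism maps of Theorem \ref{BNthm} to homotopy equivalences and cobordism maps for $(L_T,\delta_T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairing}]
Evaluate the isomorphism $Z_k\cong\cG_k\circ\Tw\cF$ on $(D_T,d_T)$.
\end{proof}

\noindent{\bf Remark.} The functor $\cF$ is the one constructed in \cite{HHHK}, where $s_{10}$ and $s_{01}$ are called $q_{10}$ and $p_{01}$. Indeed, both functors send the saddles to these generators, and both send cups and caps, dotted or not, to the corresponding TQFT maps. So $(L_T,\delta_T)$ is the same twisted complex. Also, the identity class of $L_i$ has a unique representative. Hence $\cF$ is strictly unital whenever the model of $\cL$ has strict units.

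\section{An example}\label{example}

Let $T$ be the tangle with three positive half twists whose $0$-closure is the right-handed trefoil. Delooping and cancellation reduce its cube to a complex with four terms (compare the introduction of \cite{KWZ1}). Applying $\cF$ gives
\[
(L_T,\delta_T)\simeq\Big[L_0\langle0,3\rangle\xrightarrow{\ s\ }L_1\langle1,4\rangle\xrightarrow{\ s^2\ }L_1\langle2,6\rangle\xrightarrow{\ s^2\ }L_1\langle3,8\rangle\Big],
\]
where $L\langle h,q\rangle$ stands for $\FF\langle h,q\rangle\otimes L$. Pairing with $W_0$ produces the generators $\alpha_0,\beta_0$ and three copies of $\gamma_0$. Since $s\alpha_0=\gamma_0$ and $s^3=0$, the only non-zero differential cancels $\alpha_0$ against the first copy of $\gamma_0$. As $q(\beta_0)=-2$ and $q(\gamma_0)=-1$, the survivors have bidegrees $(0,1)$, $(2,5)$ and $(3,7)$. This is the reduced Khovanov cohomology of the trefoil in the normalization of Section \ref{tangles}.

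\end{document}
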